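# Presburger arithmetic with counting is Tower-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presburger arithmetic with unary counting quantifiers has been known to be decidable since 1966, but it was open whether it is decidable in elementary time. We show that it is TOWER-complete, already with three variables. With two variables it is PSPACE-complete. We also determine the exact complexity at every nesting depth of counting: depth $k$ is complete for alternating $(k+2)$-fold exponential time with polynomially many alternations. TOWER-completeness and the classification by depth also hold for Presburger arithmetic with the Kleene star. The proofs build on Nguyen and Pak's method of tracking the polyhedral pieces and periods of a semilinear set while ignoring its patterns.

## 1. Introduction

### The logics

Variables range over $\mathbb Z$. Presburger arithmetic (PA) is built from linear inequalities and linear congruences, with constants in binary, using $\neg,\wedge,\vee,\exists$. Other connectives and $\forall$ are abbreviations.

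Let $\#y\,\varphi\in\mathbb N\cup\{\infty\}$ be the number of values of $y$ that satisfy $\varphi$. The logic **PAC** adds the *counting quantifiers*
$$\#y\,\varphi=z,\qquad \#y\,\varphi\ge z,\qquad \#y\,\varphi=\#y\,\psi,\qquad \#y\,\varphi\ge\#y\,\psi,$$
where $z$ is a variable other than $y$. The first two are usually written $\exists^{=z}y$ and $\exists^{\ge z}y$. The third is the Härtig quantifier.

For $X\subseteq\mathbb Z^d$, let $X^*$ be the set of finite sums of elements of $X$, including the empty sum. The logic $\mathrm{PA}^*$ extends PA by the rule that if $\varphi(x_1,\dots,x_d)$, with no other free variables, defines $X$, then $\varphi^*(x_1,\dots,x_d)$ defines $X^*$.

The *depth* of a formula is the largest number of counting quantifiers or stars on a branch of its syntax tree. Its *rank* is defined in the same way, but also counts ordinary quantifiers.

Put $\exp_0(b)=b$ and $\exp_{k+1}(b)=2^{\exp_k(b)}$. We use three kinds of complexity classes.

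- TOWER consists of the problems decidable in time $\exp_{e(n)}(2)$ for some elementary function $e$. Completeness refers to elementary reductions [15].
- $\mathsf A_k$ is alternating time $\exp_k(n^{O(1)})$ with $n^{O(1)}$ alternations.
- $\Sigma_j^{(k)}$ is alternating time $\exp_k(n^{O(1)})$ with at most $j$ phases, the first existential. These classes form the weak $k$-EXP hierarchy.

Except for TOWER, reductions are polynomial-time many-one.

### Previous results

PA is $\mathsf A_2$-complete, by Berman [2], following Fischer and Rabin [6] and Ferrante and Rackoff [5]. Its fragments with a fixed number of quantifiers correspond to the polynomial hierarchy [7, 16].

Apelt [1] and Schweikardt [18] proved PAC decidable. Chistikov, Haase and Mansutti [3, 4] gave a procedure whose running time is a tower of linear height. They describe the existence of an elementary procedure as "wide open", and note that no lower bound beyond that for PA is known [3]. Habermehl and Kuske [9] also record the lack of an elementary bound. Elementary bounds were known for restricted forms of counting, such as constant thresholds and counting modulo constants [4, 9].

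For the star, Piskac and Kuncak [14] studied an NP-complete fragment. Haase and Zetzsche [8] proved the existential fragment NEXP-complete, and NP-complete at each fixed depth. For full $\mathrm{PA}^*$ we know of no earlier lower bound beyond Berman's.

### New results

**Theorem 1.** *Truth in PAC is TOWER-complete. So is truth in $\mathrm{PA}^*$. In particular, neither has an elementary decision procedure.*

**Theorem 2.** *For every $k\ge1$, in either logic, truth of sentences of depth at most $k$ is $\mathsf A_{k+2}$-complete.*

**Theorem 3.** *Fix $k\ge1$. In either logic, truth of sentences of depth at most $k$ and fixed rank $q$ lies in $\Sigma^{(k)}_{O(q+1)}$. Conversely, for every $j$ it is $\Sigma_j^{(k)}$-hard for some $q=O(j+k)$.*

For PAC, these three theorems hold with any one of the four counting quantifiers alone.

**Theorem 4.** *Truth of PAC sentences is TOWER-complete with three variable names, and PSPACE-complete with two.*

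**Theorem 5.** *There is a constant $c$ such that the following hold for all $k\ge0$ and $n\ge2$.*

1. *Some PAC formula of depth $k$ and length at most $c(n+k)$ defines a set $L\mathbb N$ with $L\ge\exp_{k+3}(n)$.*
2. *If a formula of depth $k$ and length $n$ defines $L\mathbb N$, then $L\le\exp_{k+3}(cn)$.*

*Hence eliminating counting quantifiers requires a non-elementary increase in length.*

### Method

Nguyen and Pak [13] describe a semilinear set by polyhedral pieces, a period on each piece, and a periodic pattern. By separating thick fibres from thin ones, they show that the pieces and periods of a projection have polynomial size in fixed dimension, and can be found without knowing the patterns.

We apply this separation to counting. A thick fibre contributes its length times the density of its pattern. A period $p$ allows only the densities $0,1/p,\dots,1$, so the pieces can still be found without the patterns. But the number of possible slopes now depends on $p$ rather than $\log p$. This costs one exponential, which gives the upper bounds.

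The lower bounds show that all these slopes occur. Slopes $1,\dots,N$ define the period $L=\operatorname{lcm}(1,\dots,N)$, and one counting quantifier turns this period into slopes $1,\dots,L$. The interaction of densities and least common multiples was identified in [3] as the obstacle to a better analysis of that procedure. We show that no procedure can avoid it.

## 2. Pieces and periods without patterns

For real $s,s'$, write $s=_Ts'$ if $s=s'$, or both are $\ge T$, or both are $\le-T$. This equivalence relation is preserved by multiplication by an integer. On nonnegative reals it is also compatible with addition.

A **frame** on $\mathbb Z^d$ is a triple $F=(\Lambda,p,T)$, where $\Lambda$ is a finite set of homogeneous integer linear forms and $p,T$ are positive integers. Put
$$x\sim_Fx'\iff x\equiv x'\pmod p\ \text{ and }\ \lambda(x)=_T\lambda(x')\text{ for all }\lambda\in\Lambda .$$
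We call $F$ a frame *for* $X$ if $X$ is a union of classes of $\sim_F$. Thus $\Lambda$ and $T$ specify the pieces, and $p$ is a common period. Equivalence relations of this kind also appear in [5].

Let $A\ge1$ be the least integer bounding the absolute values of the coefficients in $\Lambda$. The **weight** of $F$ is
$$\omega=2+|\Lambda|+\lceil\log_2(ApT)\rceil .$$

A frame remains valid when dummy variables are added. The atom $\lambda(x)\le b$ has the frame $(\{\lambda\},1,|b|+1)$. A congruence modulo $m$ has the frame $(\emptyset,m,1)$. A Boolean combination has the frame obtained by uniting the sets $\Lambda$, multiplying the periods and taking the largest $T$. Its weight is at most the sum of the weights.

Throughout this section, $n\ge\max(d,2)$. A quantity is **small** if it is at most $2^{(n\omega)^{O(1)}}$, with an absolute implied constant. Norms are maximum norms.

### 2.1 Projection and counting

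Let $F=(\Lambda,p,T)$ be a frame for $X\subseteq\mathbb Z^d\times\mathbb Z$, and write $X_x=\{y:(x,y)\in X\}$. Add the form $y$ to $\Lambda$. Let $\Lambda_0$ consist of the forms that do not involve $y$. Up to sign, the others are $a_iy-\mu_i(x)$ with $a_i>0$, for $1\le i\le m$. Define
$$r_i(x)=\mu_i(x)/a_i,\qquad \alpha=a_1\cdots a_m,\qquad K=2T+p,$$
$$F'=(\Lambda',\,p\alpha,\,\alpha K),\qquad \Lambda'=\Lambda_0\cup\{\alpha(r_i-r_j):1\le i,j\le m\}.$$
We call the $r_i(x)$ the *roots* at $x$.

**Lemma 6.** *Let $E$ be a class of $\sim_{F'}$.*

*(a) The fibres $X_x$, for $x\in E$, are all empty or all nonempty.*

*(b) Either they are all infinite, or*
$$p\alpha\,|X_x|=\nu(x)+\kappa\qquad\text{for all }x\in E,$$
*where $\nu$ is an integer linear form with coefficients of absolute value at most $2mp\alpha A$, and $|\kappa|\le mp\alpha K$.*

*Proof.* Fix $x\in E$, number the roots so that $r_1(x)\le\dots\le r_m(x)$, and put $g_i=r_{i+1}-r_i$. For any $x'\in E$, the definition of $F'$ gives
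$$s_i:=r_i(x')-r_i(x)\in p\mathbb Z,\qquad g_i(x')=_Kg_i(x).$$
So the roots at $x'$ are in the same order. The roots at $x$ cut the line into the intervals $I_0=(-\infty,r_1)$, $I_i=[r_i,r_{i+1})$ and $I_m=[r_m,\infty)$. Let $I_i'$ be the corresponding intervals at $x'$.

We use the following observation. Let $y\in I_i$ and $y'\in I'_i$ be integers congruent modulo $p$, and suppose that their distances to corresponding finite endpoints are $=_T$-equivalent. Then $(x,y)\sim_F(x',y')$. Indeed, for $j\le i$,
$$y-r_j=(y-r_i)+g_j+\dots+g_{i-1}$$
is a sum of nonnegative terms, each $=_T$-equivalent to its counterpart at $(x',y')$. The case $j>i$ is symmetric. Multiplying by $a_j$ handles the forms that involve $y$. The remaining conditions follow from $x\sim_{F'}x'$.

*Unbounded intervals.* Translation by $s_1$ maps $X_x\cap I_0$ bijectively onto $X_{x'}\cap I_0'$. Translation by $s_m$ does the same for $I_m$. At distance at least $T$ from the endpoint, membership is $p$-periodic. So if $X_x$ is finite, each of these intervals contains at most $T$ of its points.

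*Thin intervals: $g_i(x)<K$.* Then $g_i(x')=g_i(x)$, and translation by $s_i$ is again a bijection. The interval contains at most $K$ integers. Put $e_i=0$.

*Thick intervals: $g_i(x)\ge K$.* Then also $g_i(x')\ge K$. At both $x$ and $x'$, split the interval into
$$[r_i,r_i+T),\qquad[r_i+T,r_{i+1}-T),\qquad[r_{i+1}-T,r_{i+1}).$$
The fibres correspond under translation by $s_i$ on the first part, and by $s_{i+1}$ on the last. Both middle parts have length at least $p$, and on both, membership is given by the same set of residues modulo $p$. Let $e_i\in[0,p]$ be the size of this set, which is determined by $x$. The endpoints move by multiples of $p$, so
$$|X_{x'}\cap I_i'|-|X_x\cap I_i|=\frac{e_i}{p}\bigl(g_i(x')-g_i(x)\bigr).$$
Also, $|X_x\cap I_i|$ differs from $e_ig_i(x)/p$ by at most $2T+p=K$.

In each case emptiness and finiteness are preserved, which proves (a). If the fibres are finite, then $|X_{x'}|-\sum_ie_ig_i(x')/p$ does not depend on $x'\in E$. Its absolute value is at most $2T+(m-1)K\le mK$. Taking $\nu=\alpha\sum_ie_ig_i$ proves (b). ∎

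By (a), $F'$ is a frame for the projection of $X$. Since $m\le\omega$ and $\log_2\alpha\le\omega^2$, its weight is $O(\omega^2)$.

For a counting quantifier, let $F$ be a common frame for its one or two bodies, with $z$ included among the coordinates of $x$ if it occurs. Put
$$F''=\bigl(\Lambda'\cup\{\text{all forms with coefficients in }[-4mp\alpha A,4mp\alpha A]\},\ p\alpha,\ 2mp\alpha K+1\bigr).$$
By (b), on a class of $\sim_{F'}$ the truth value of the counting formula is constant, or is determined by the sign of
$$p\alpha z-\nu(x)-\kappa\qquad\text{or}\qquad(\nu_1-\nu_2)(x)+\kappa_1-\kappa_2 .$$
These signs are constant on the classes of $\sim_{F''}$, which refines $\sim_{F'}$. So $F''$ is a frame for the counting formula, and its weight is small.

**Lemma 7.** *If $X_x$ is nonempty, it contains an integer within distance $T+p$ of a root. Moreover, $|X_x|$ can be computed from membership queries at such integers, with running time a small quantity times a polynomial in the bit length of $x$. The working space is polynomial in $n$, $\omega$ and that bit length.*

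*Proof.* Query the integers at distance less than $T$ from a root directly. The other integers form at most $m+1$ intervals, each with a finite endpoint. Membership is $p$-periodic on each. Query the $p$ integers nearest to an endpoint, or the whole interval if it is shorter. The answers determine the number of members in that interval. ∎

### 2.2 The star

**Lemma 8.** *From a frame $F$ for $X\subseteq\mathbb Z^d$ one can compute, in small time, a frame of small weight for $X^*$. Membership of $x$ in $X^*$ can be decided by querying $X$ at points of small norm, with running time a small quantity times a polynomial in the bit length of $x$.*

*Proof.* For $b\in\mathbb Z^d$, let $C_b$ be the cone of vectors $v$ such that, for each $\lambda\in\Lambda$,

- $\lambda(v)=0$ if $|\lambda(b)|<T$,
- $\lambda(v)\ge0$ if $\lambda(b)\ge T$,
- $\lambda(v)\le0$ if $\lambda(b)\le-T$.

This cone depends only on the class of $b$. Adding a vector of $C_b\cap p\mathbb Z^d$ to $b$ preserves its class.

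We use a standard fact [17, proof of Theorem 17.1]. Suppose that $\delta\ge1$ bounds the absolute values of all subdeterminants of an integer matrix $(G\ h)$. Then every solution $u\in\mathbb Z^d$ of $Gu\le h$ is the sum of an integer solution of norm at most $(d+1)\delta$ and of integer solutions of $Gu\le0$ of norm at most $\delta$.

Apply this to each class, writing its points as $r+pu$ with $r\in[0,p)^d$. We get a small $\Delta$ such that
$$X=\bigcup_{b\in B}(b+P_b^*),\qquad B=X\cap[-\Delta,\Delta]^d,\qquad P_b=C_b\cap p\mathbb Z^d\cap[-\Delta,\Delta]^d.$$
Put $H=d!\,\Delta^d$. We claim that, for some small $\Delta'$, the set $X^*$ is the union of the sets
$$x_1+\dots+x_r+Q^*, \tag{1}$$
where $0\le r\le\Delta'$, the points $x_i\in X$ have norm at most $\Delta'$, and $Q$ is a linearly independent subset of $B\cup\bigcup_{i\le\min(r,d)}P_{x_i}$.

Each set (1) lies in $X^*$. Conversely, any $x\in X^*$ can be written as
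$$x=\sum_{b\in J}b+\sum_{v\in P}n_vv,\qquad J\subseteq B,\quad P=B\cup\bigcup_{b\in J}P_b,\quad n_v\in\mathbb N.$$
We use a Carathéodory-type exchange argument (compare [11]). Choose $(n_v)$ lexicographically least, and let $Q=\{v:n_v\ge H\}$. If $Q$ were dependent, Cramer's rule would give a nonzero integer dependence with coefficients in $[-H,H]$. Adding or subtracting it would decrease $(n_v)$. So $Q$ is independent.

The terms with $v\notin Q$ comprise at most $|P|H$ vectors. Make those in $B$ separate summands. Add each of the others to some $b\in J$ with $v\in P_b$, which preserves the class of $b$. This gives a small number of summands in $X$, each of small norm. At most $d$ of them are needed for their sets $P_{x_i}$ to cover $Q\setminus B$, and we list these first. The claim follows.

To decide membership, query $X$ on $[-\Delta',\Delta']^d$. For each $s\le\Delta'$, compute all sums of $s$ of the resulting points by dynamic programming. Enumerate $r$, the first $\min(r,d)$ summands, the sum of the others, and $Q$. This produces a small list of sets (1), and membership in each is tested by linear algebra.

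For the frame, write (1) as $o+Q^*$. Extend $Q$ by unit vectors to a nonsingular matrix $G$, and let $\delta=|\det G|\le H$. Then $x\in o+Q^*$ exactly when the coordinates of $\delta G^{-1}(x-o)$ indexed by $Q$ are nonnegative multiples of $\delta$ and the others vanish. The entries of $\delta G^{-1}$ are integers in $[-H,H]$. Hence
$$\bigl(\{\text{all forms with coefficients in }[-H,H]\},\ H!,\ dH\Delta'^2+1\bigr)$$
is a frame for every set (1), and so for their union. Its weight is small. ∎

## 3. Upper bounds

Induction on $k$ gives
$$\exp_k(b)^e\le\exp_k(b^e)\qquad\text{for integers }b\ge2,\ e\ge1. \tag{2}$$

**Proposition 9.** *There is an absolute constant $C$ with the following property. In a formula of length $n\ge2$, each subformula of rank at most $q$ and depth at most $k$ has a frame of weight at most $\exp_k(b_q)$, where $b_q=n^{C^{q+1}}$. The frame is computable in time polynomial in this bound.*

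*Proof.* By Section 2, there is an integer $c\ge2$ such that:

- atoms have weight at most $cn$;
- an ordinary quantifier raises a weight bound $\omega$ to at most $\omega^c$;
- a counting quantifier or star raises it to at most $2^{(n\omega)^c}$.

Take $C=2c+1$ and induct on $q$. A subformula is a Boolean combination of at most $n$ formulas, each an atom or beginning with a quantifier or star. Its weight is therefore at most
$$n\cdot\max\Bigl\{cn,\ \exp_k(b_{q-1})^c,\ 2^{(n\exp_{k-1}(b_{q-1}))^c}\Bigr\},$$
where terms with a negative index are omitted. Since $n\le b_{q-1}$, inequality (2) bounds this by $\exp_k(b_q)$. Each construction is explicit and takes time polynomial in the stated bound. ∎

*Deterministic evaluation.* Suppose that all proper subformulas of $\psi$ have known frames of weight at most $U$. Evaluate $\psi$ at a point with $\beta$-bit coordinates recursively, using Lemmas 7 and 8. The recursion has depth at most $n$. Each call makes at most $2^{(nU)^{O(1)}}$ further calls and increases bit lengths by at most $(nU)^{O(1)}$. The total time is
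$$2^{(nU)^{O(1)}}\beta^{O(1)}. \tag{3}$$
If there are no stars, the space used is polynomial in $n$, $U$ and $\beta$.

**Proof of the upper bounds in Theorems 1–3.** Let the sentence have length $n$, rank $q$ and depth at most $k\ge1$. Put $W=\exp_k(b_q)$ and $U=\exp_{k-1}(b_q)$. Compute all the frames. Then verify truth values from the top down, as follows.

- At a Boolean combination, guess truth values for its constituents, check that they give the claimed value, and universally choose one to verify.
- At $\exists y\,\psi$, choose $y$ within distance $T+p$ of a root. The choice is existential if the claimed value is true, and universal if it is false. This is correct by Lemma 7.
- At an atom, a counting quantifier or a star, evaluate deterministically.

There are $O(q+1)$ alternations, and all chosen integers have $O(nW)$ bits. The proper subformulas of a counting or star formula have depth at most $k-1$, so (3) applies with this $U$. By (2), the total time is
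$$2^{(nU)^{O(1)}}W^{O(1)}\le\exp_k\bigl(b_q^{O(1)}\bigr).$$
For fixed $q$ this is $\exp_k(n^{O(1)})$. In general $q\le n$, so it is at most $\exp_{k+2}(O(n))$. The constants are absolute and we may take $k\le n$, so both full logics lie in TOWER. ∎

## 4. Turning a period into slopes

In this section and the next, all variables are restricted to $\mathbb N$ by guards. An **$N$-multiplier** is a formula $M(a,x,z)$ defining
$$1\le a\le N\quad\text{and}\quad z=ax .$$
Note that $x$ is unbounded. We use Nair's bound [12]:
$$\operatorname{lcm}(1,\dots,N)>2^N\qquad(N\ge7). \tag{4}$$
It is usually stated with $\ge$, but equality is impossible because the left side is divisible by 3.

A conjunction of instances of one formula can be *merged* into a single instance, as in [6]:
$$\bigwedge_i\theta(\bar t_i)\iff\forall\bar u\,\Bigl(\bigvee_i\bar u=\bar t_i\ \to\ \theta(\bar u)\Bigr).$$
When a construction is iterated, we reuse its variable names.

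**Lemma 10** (after Fischer and Rabin). *PA has a quantifier-free $N$-multiplier of length $O(N\log N)$. For every $s\ge1$, it also has an $N$-multiplier of length $O(s)$ with $N\ge\exp_2(s)$.*

*Proof.* The first is $\bigvee_{i=1}^N(a=i\wedge z=ix)$.

For the second, the numbers $a_1a_2+a_3$ with $1\le a_i\le N$ are exactly $2,\dots,N^2+N$. The equations
$$a=a_1a_2+a_3,\qquad z=a_1(a_2x)+a_3x$$
can be expressed existentially by a conjunction of four instances of an $N$-multiplier. Merge them, and add the case $a=1\wedge z=x$. This gives an $(N^2+N)$-multiplier at constant extra length. Iterate $s$ times, starting from $N=2$. ∎

Let $M$ be an $N$-multiplier and let $L=\operatorname{lcm}(1,\dots,N)$. Define
$$D(v):\quad\forall a,x,z\ \bigl(M(a,x,z)\to\neg(z<v<z+a)\bigr),$$
$$\operatorname{Rem}(s,a,r):\quad r<a\ \wedge\ \exists x,z\ \bigl(M(a,x,z)\wedge s=z+r\bigr).$$
Then $D(v)$ says that $L\mid v$. The formula $\operatorname{Rem}(s,a,r)$ says that $1\le a\le N$ and $r=s\bmod a$.

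The next lemma is the main step in the lower bounds.

**Lemma 11.** *An $L$-multiplier can be built from one copy of $M$, one counting quantifier, and $O(1)$ further symbols.*

*Proof.* Let $f(a,y)$ be the number of $u\in[0,y)$ with $u\bmod L<a$. Its graph is defined by
$$\#u\,\bigl[\,0\le u<y\ \wedge\ \exists v\,(D(v)\wedge v\le u<v+a)\bigr]=z .$$
Consider the formula
$$\exists y\ \bigl[\,f(1,a)=1\ \wedge\ f(1,y)=x\ \wedge\ f(1,y+1)=x+1\ \wedge\ f(a,y)=z\,\bigr].$$
Since $f(1,y)=\lceil y/L\rceil$, the first conjunct says that $1\le a\le L$. The next two say that $y=Lx$. For such $a$ and $y$ we have $f(a,y)=ax$. So this formula is an $L$-multiplier. Finally, merge the four instances of the graph of $f$. ∎

**Lemma 12.** *For $N\ge7$, a $\lfloor\sqrt{L-1}\rfloor$-multiplier can be built from $O(1)$ copies of $M$ and $O(1)$ further symbols, using one further level of stars.*

*Proof.* The function $\sigma(b)=b^2\bmod L$ is first-order definable from $M$. Its value is the unique $s<L$ such that $s\equiv(b\bmod a)^2\pmod a$ for all $1\le a\le N$. Here $L$ is the least positive solution of $D$, remainders are given by Rem, and $M$ squares the nonzero remainders.

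The formula
$$G(x,b,s):\quad x=1\ \wedge\ s=\sigma(b)\ \wedge\ \forall i<b\ \bigl(\sigma(i+1)=\sigma(i)+2i+1\bigr)$$
therefore defines $\{(1,b,b^2):b^2<L\}$. Let $M'(a,x,z)$ say that $a\ge1$, that $\exists s\,G(1,a,s)$, and that
$$\exists s\ \Bigl[G^*(x,z,s)\ \wedge\ \forall b,t\ \bigl(G(1,b,t)\wedge G^*(x-1,z-b,s-t)\to b=a\bigr)\Bigr].$$

If this holds, then every summand in a representation of $(x,z,s)$ equals $(1,a,a^2)$. Hence $z=ax$.

Conversely, let $1\le a^2<L$ and $z=ax$, and take $s=a^2x$. Then $(x,z,s)$ satisfies $G^*$. Any representation of it as $\sum_i(1,b_i,b_i^2)$ has
$$\sum_i(b_i-a)^2=s-2az+a^2x=0 .$$
So every $b_i$ equals $a$, and $M'$ holds. ∎

By (4), both lemmas turn a multiplier with $N\ge4h$, where $h\ge2$, into one with $N\ge2^{2h}\ge4\cdot2^h$. Starting from Lemma 10, we obtain the following.

**Corollary 13.** *Given $k$ and $s\ge2$, one can construct in time $2^{O(k)}s^{O(1)}$, in either logic:*

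*(a) an $N$-multiplier of depth $k$ and rank $O(k)$ with $N\ge\exp_k(s)$;*

*(b) an $N$-multiplier of depth $k$ with $N\ge\exp_{k+2}(s)$.*

**Proof of Theorem 5.** Start with the second multiplier of Lemma 10 for $s=n$, apply Lemma 11 $k$ times, and form $D$. By (4), this proves part 1.

For part 2, let $(\Lambda,p,T)$ be a frame for $L\mathbb N$. A large multiple $x$ of $L$ is equivalent to $x+p$, so $L\mid p$. Proposition 9 provides a frame with $\log_2p\le\exp_{k+2}(O(n))$. ∎

## 5. Encoding computations

By a *monadic sentence* we mean a sentence with number variables and set variables, whose atoms are linear inequalities and statements $t\in S$ for linear terms $t$. It is *true below $R$* if it holds when numbers range over $[0,R)$ and sets range over the subsets of $[0,R)$.

The following lemma is the usual tableau construction.

**Lemma 14.** *Let an alternating machine run in time-constructible time $\tau(n)\ge\max(n,2)$. Suppose it has at most $j(n)\le\tau(n)$ phases, the first existential, where $j$ is a polynomial or a constant. Then there is a constant $c$ with the following property. From an input $w$ one can compute in polynomial time a monadic sentence $\Psi_w$ of rank $j+O(1)$ such that, for every $R\ge\tau^c$, the sentence $\Psi_w$ is true below $R$ if and only if $w$ is accepted.*

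*Proof.* We may assume that branching is binary. Let $V$ be a deterministic one-tape machine that acts as follows on input $(w,\sigma)$. It rejects unless $|\sigma|=j\tau$. Otherwise it reads $\sigma$ as the interleaving of $j$ bit strings $\sigma_1,\dots,\sigma_j$, and simulates the alternating machine, using $\sigma_h$ for the choices in phase $h$. Then $w$ is accepted exactly when
$$\exists\sigma_1\,\forall\sigma_2\cdots\ (V\text{ accepts}),$$
with each $\sigma_h\in\{0,1\}^\tau$. Accepting runs of $V$ have length $\tau^{O(1)}$.

Write a run as a concatenation of configurations of a common length $t$, each beginning with a marker, over an alphabet $\{0,\dots,g-1\}$. Encode it by one set $S$, where position $i$ carries the symbol $\gamma$ if $gi+\gamma\in S$. Let $\operatorname{Run}(\ell,S_1,\dots,S_j)$ assert that there exist $S$ and $t<r$ satisfying four conditions.

1. Each position below $r$ carries exactly one symbol.
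2. Positions $0$ and $t$ carry markers. Between them lies the initial configuration on $(w,\sigma)$, padded with blanks. Here $|\sigma|=j\ell$, and bit $ji+h$ of $\sigma$ is 1 exactly when $i\in S_h$, for $0\le i<\ell$ and $1\le h\le j$.
3. For $i\ge1$ with $i+t<r$, the symbol at $i+t$ is obtained from those at $i-1,i,i+1$ by the local transition rule of $V$. Markers are copied, and a head that moves onto a marker disappears.
4. Some position below $r$ carries the accepting state.

This formula has polynomial length, and its rank is bounded by an absolute constant. It implies that $V$ accepts $(w,\sigma)$, and in particular that $\ell=\tau$. Conversely, it holds whenever $V$ accepts and $R\ge\tau^c$, for a suitable $c$. So we may take
$$\Psi_w=\exists\ell\,\exists S_1\,\forall S_2\cdots\operatorname{Run}(\ell,S_1,\dots,S_j).\qquad∎$$

**Lemma 15.** *Let $M$ be an $N$-multiplier with $N\ge16$, and let $R$ be the number of primes up to $N$. Then $R\ge\sqrt N$. Given $M$ and a monadic sentence $\Psi$, one can compute in polynomial time a sentence that holds exactly when $\Psi$ is true below $R$. It is first-order over $M$, and its rank exceeds the sum of the ranks of $M$ and $\Psi$ by at most a constant.*

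*Proof.* We have $2^N\le\operatorname{lcm}(1,\dots,N)\le N^R$. Hence $R\ge N/\log_2N\ge\sqrt N$.

Using Rem, we can define the set of primes $p_0<\dots<p_{R-1}$ up to $N$ by a formula $\operatorname{Prime}(p)$. Let $\operatorname{Index}(e)$ say that $e$ is even and that
$$e\bmod p'=(e\bmod p)+1$$
for all consecutive primes $p<p'\le N$. This holds exactly when $e\bmod p_i=i$ for all $i<R$. Such an $e$ exists by the Chinese remainder theorem, since $i<p_i$.

Given such an $e$, express $i<R$ by $\exists p\,(\operatorname{Prime}(p)\wedge\operatorname{Rem}(e,p,i))$. Replace each set variable $S$ by a number variable $s$, and each atom $t\in S$ by
$$\exists p\ \bigl(\operatorname{Prime}(p)\wedge\operatorname{Rem}(e,p,t)\wedge\operatorname{Rem}(s,p,0)\bigr).$$
Every $s$ codes a subset of $[0,R)$, and every subset $S$ is coded by $\prod_{i\in S}p_i$. Restrict the original number variables to $[0,R)$, conjoin $\operatorname{Index}(e)$, and quantify $e$ existentially. ∎

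**Proof of the lower bounds in Theorems 1–3.** By Lemmas 14 and 15, it suffices to construct an $N$-multiplier with $N\ge\max(16,\tau^{2c})$. In each case we use (2).

- For Theorem 2, $\tau=\exp_{k+2}(n^{O(1)})$. Apply Corollary 13(b) with $s$ a large enough polynomial in $n$.
- For Theorem 3, $\tau=\exp_k(n^{O(1)})$ and $j$ is constant. Apply Corollary 13(a) with polynomial $s$. The resulting rank is $O(j+k)$.
- For Theorem 1, the machine is deterministic and $\tau=\exp_{e(n)}(2)$, where we may take $e(n)\ge n$ to be an iterated exponential of fixed height. Apply Corollary 13(a) with $k=e(n)$ and a large constant $s$. The reduction takes elementary time.

Among the counting quantifiers, only $\#u\,\theta=z$ with $z\ge0$ was used. It is equivalent to $\#u\,\theta=\#u\,(0\le u<z)$, and so to two comparisons of counts. It is also equivalent to $\#u\,\theta\ge z\wedge\neg(\#u\,\theta\ge z+1)$. These replacements preserve the depth $k$, add $O(k)$ to the rank, and multiply the length by $2^{O(k)}$. So any one of the four quantifiers suffices. ∎

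## 6. Proof of Theorem 4

### Two variables

With two variable names, a subformula that begins with a quantifier has at most one free variable, say $x$. Every form in its frame is a multiple of $x$, so we may replace them all by the single form $x$.

With this change, every form in every frame is either a variable or comes from an atom. At each quantifier we therefore have $m\le n+2$ and $\alpha\le2^{O(n^2)}$. Each period is a product of moduli of atoms and one factor $\alpha$ per quantifier, so $p\le2^{O(n^3)}$. By the formulas for $F'$ and $F''$, each quantifier multiplies $T$ by at most $2^{O(n^3)}$. Hence $T\le2^{O(n^4)}$. All weights are polynomial, so the deterministic evaluation of Section 3 runs in polynomial space.

For hardness, take a quantified Boolean formula in $u_1,\dots,u_r$, and let $p_1,\dots,p_r$ be the first $r$ primes. Let $x$ code the assignment in which $u_i$ is true exactly when $x\equiv0\pmod{p_i}$. Translate $\exists u_i\,\psi$ as
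$$\exists y\ \Bigl(\bigwedge_{l\ne i}y\equiv x\ (\mathrm{mod}\ p_l)\ \wedge\ \psi'(y)\Bigr),$$
where $\psi'(y)$ is the translation of $\psi$ with $x$ and $y$ interchanged. Quantifying the last free variable existentially completes the reduction.

### Three variables

Work over $\mathbb N$. Call a relation of arity at most two, or a unary function, *3-definable* if a PAC formula with three variable names defines it.

The 3-definable relations are closed under Boolean operations, converse, quantification and relational composition. If $\theta$ is 3-definable and has finite fibres, then $y\mapsto\#u\,\theta(u,y)$ is 3-definable. In particular, if $f$ and $g$ are 3-definable functions, then so are $f\circ g$ and the relations $f(u)=g(y)$ and $f(u)<g(y)$. Each of these operations uses a bounded number of copies of its arguments.

Suppose that $D(v)$ defines $L\mathbb N$ with three variables. Write $y=L\cdot\operatorname{quo}(y)+\operatorname{rem}(y)$ with $0\le\operatorname{rem}(y)<L$, and put
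$$\operatorname{base}=L\cdot\operatorname{quo},\qquad\operatorname{prod}=\operatorname{quo}\cdot\operatorname{rem},\qquad\operatorname{sum}=\operatorname{quo}+\operatorname{rem}.$$
All five functions are 3-definable, because
$$\begin{aligned}
v=\operatorname{base}(y)&\iff D(v)\wedge v\le y\wedge\neg\exists u\,(D(u)\wedge v<u\le y),\\
u=\operatorname{rem}(y)&\iff\exists v\,(v=\operatorname{base}(y)\wedge y=u+v),\\
\operatorname{quo}(y)&=\#u\,[\,u<\operatorname{base}(y)\wedge D(u)\,],\\
\operatorname{prod}(y)&=\#u\,[\,u<\operatorname{base}(y)\wedge\operatorname{rem}(u)<\operatorname{rem}(y)\,],\\
\operatorname{sum}(y)&=\#u\,[\,(u<\operatorname{base}(y)\wedge D(u))\vee\operatorname{base}(y)\le u<y\,].
\end{aligned}$$

*Large periods.* The three-variable formula
$$\forall y\ \bigl(\operatorname{rem}(y)>0\to\exists u\,(\operatorname{rem}(u)=\operatorname{rem}(y)\wedge\operatorname{prod}(u)=v)\bigr)$$
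says that every $a$ with $1\le a<L$ divides $v$. Put $L_0=8$ and $L_{k+1}=\operatorname{lcm}(1,\dots,L_k-1)$. Iterating gives a three-variable definition of $L_k\mathbb N$ of length $2^{O(k)}$. By (4), $L_k>\exp_k(7)$.

*Simulating many variables.* We use pairing to reduce the number of variables, as in Tarski and Givant [19]. Let $L=L_k$. Consider a first-order sentence about $([0,L),+,\times)$ in the variables $v_0,\dots,v_{r-1}$, with $+$ and $\times$ as ternary relations. Code an assignment by the first $r$ base-$L$ digits of one number $y$. These digits are the 3-definable functions $d_i=\operatorname{rem}\circ\operatorname{quo}^{\,i}$, where the exponent denotes iteration.

Translate $v_i=v_j$ as $d_i(y)=d_j(y)$. Translate $v_iv_j=v_l$ as
$$\exists u\ \bigl(\operatorname{rem}(u)=d_i(y)\wedge\operatorname{quo}(u)=d_j(y)\wedge\operatorname{prod}(u)=d_l(y)\bigr),$$
and translate addition in the same way, using sum. Translate $\exists v_i\,\psi$ as
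$$\exists u\ \Bigl(\bigwedge_{l<r,\ l\ne i}d_l(u)=d_l(y)\ \wedge\ \psi'(u)\Bigr),$$
where $\psi'$ is the translation of $\psi$. By induction, each translation holds at $y$ exactly when the original formula holds at the coded assignment. It uses three variable names, and its length is $2^{O(k)}$ times a polynomial in the original length.

*Hardness.* Take a deterministic machine with running time $\tau=\exp_{e(n)}(2)$ as in Section 5, and let $\Psi_w$ be the sentence from Lemma 14.

Order and the binary digit predicate are first-order definable in $([0,L),+,\times)$, uniformly in $L$ (see [10] and [18, §3]). The number $R$ with $2^R<L\le2^{R+1}$ is then definable, as the highest binary position used by any element. Restrict the number variables of $\Psi_w$ to $[0,R)$, and code its sets by the lowest $R$ bits of elements.

Choose $k=e(n)+O(1)$ large enough that $R\ge\tau^c$. After negative summands are moved to the other side of each inequality, all terms of $\Psi_w$ have values at most $n^{O(1)}R$. Increasing the constant in $k$ if necessary, these values are below $L$, so the terms can be computed inside the structure.

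Thus "$\Psi_w$ is true below $R$" becomes a first-order sentence about $([0,L),+,\times)$, and then a three-variable PAC sentence. The reduction takes elementary time. Together with Theorem 1, this proves TOWER-completeness. ∎
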